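\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\del}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\epsilon}
\renewcommand{\div}{\mathrm{div}\,}
\renewcommand{\vec}{\mathbf}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathbb T}
\newcommand{\tv}{\tilde{\vec v}}

\begin{document}

\begin{center}\Large
The Navier--Stokes limit of the Godunov scheme\\ for the Euler equations at low Mach number
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
At low Mach number $\eps$ the Godunov scheme is known to damp vortices, unless the mesh size $h$ is much smaller than $\eps$ or the mesh is special. This has been understood mainly through linear acoustics and formal expansions. Here the limit is determined for the explicit scheme with the exact Riemann solver, applied to the full Euler equations in two and three spatial dimensions, without any assumption on the numerical solution. For $h/\eps\to\nu\in(0,\infty)$ the limit is an incompressible Navier--Stokes system, whose viscosity tensor is given by a cell problem of the periodic mesh. On generic periodic Voronoi meshes, subsequences converge to weak solutions globally in time, for all data of finite energy. On hexagonal meshes the limit is the usual Navier--Stokes system with viscosity $\nu/8$. On Cartesian grids the viscosity is degenerate, and convergence is shown for smooth flows. Finally, on every periodic mesh, a smooth incompressible Euler flow on which the viscosity acts is recovered if and only if $h/\eps\to0$.
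\end{abstract}

\section{Introduction}

The Godunov scheme is derived from first principles. It is conservative, keeps density and pressure positive, and satisfies the entropy inequality. In multiple spatial dimensions it nevertheless performs badly on slow flows: vortices disappear at a rate that grows as the Mach number $\eps$ decreases.

This has been explained by formal expansions in $\eps$ \cite{GV,GM}, and by a study of the acoustic equations and their modified equation \cite{Del,Bar}, which exhibits a numerical viscosity of size $h/\eps$. The shape of the cells matters, as the artefact is absent on triangles and tetrahedra \cite{RB,Gui,DOR}. Barsukow and Klingenberg \cite{BK} have shown that on Cartesian grids it persists even if the acoustic equations are evolved with their exact multi-dimensional solution operator. They name the full Euler equations as the next step.

For the Euler equations rigorous results are of a different kind. The convergence proofs and error estimates for the semi-discrete Godunov scheme in \cite{LY,LSY} assume uniform bounds on the numerical density and energy, and the Mach number is fixed. The estimates for explicit schemes in \cite{CMS} also assume bounds on the numerical solution. The low Mach number limit in \cite{HLS} is taken on a fixed mesh, for staggered discretizations of viscous flow.

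This paper aims at determining \emph{what the Godunov scheme computes} when $\eps$ and $h$ tend to zero together. The answer is a viscous incompressible fluid, whose viscosity is a property of the mesh. On generic periodic Voronoi meshes the statement holds globally in time and for large data. In three dimensions the scheme for the inviscid compressible equations then produces Leray solutions, whether or not these are smooth.

Turning numerical viscosity into physical viscosity is not a new idea. It underlies the kinetic flux vector splitting schemes of \cite{CN,BJNOP}, and the isotropy of hexagonal lattices is familiar from lattice gases \cite{FHP}. Convergence of related kinetic models for smooth flows is shown in \cite{JY,BN}, and the theorem sought here resembles the Navier--Stokes limit of the Boltzmann equation \cite{GSR}. The Godunov scheme has no kinetic structure, however, and its flux is not smooth. At leading order it dissipates only the pressure and the \emph{normal} velocity at each face. Moreover, the energy bound excludes neither strong shocks nor nearly empty cells.

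Two observations resolve this. First, a suitable entropy has a dissipation that is invariant under rescaling of the density. It controls the jumps of the pressure and of the normal Mach number, however hot or cold the gas is. Second, on Voronoi meshes these normal jumps satisfy Korn's inequality. A single cell of large Mach number then forces a large dissipation rate, and can therefore exist only during a vanishing fraction of the time. The other tools are classical: Harten's entropies \cite{Har}, the convex decomposition of finite volume schemes \cite{PS}, oscillating test functions \cite{MT}, relative entropy \cite{Daf}, and the treatment of acoustic waves by Lions and Masmoudi \cite{LM}.

The paper is organized as follows. The equations and the scheme are introduced in Section \ref{sec:eq}. Section \ref{sec:limit} defines the viscosity tensor, states the theorems and gives examples. The proofs are collected in the Appendix. Section \ref{app:riemann} contains estimates for the Riemann problem, Section \ref{app:limit} the derivation of the limit equations, and Section \ref{app:square} the regularity of the limit on square grids.

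\section{Euler equations}\label{sec:eq}

\subsection{Low Mach number scaling}

Let $d\in\{2,3\}$ and let $\T=\mathbb R^d/\Lambda$ for a lattice $\Lambda$. Consider an ideal gas with $\gamma>1$, state $U=(\rho,\vec m,E)$, momentum $\vec m=\rho\vec u$ and energy $E=\frac p{\gamma-1}+\frac12\rho|\vec u|^2$:
\begin{align}
\eps\,\del_tU+\div F(U)=0,\qquad F(U)\vec n=\big(\vec m\cdot\vec n,\ \vec m\,(\vec u\cdot\vec n)+p\vec n,\ (E+p)\,\vec u\cdot\vec n\big).\label{euler}
\end{align}
The reference state $\bar U$ has $\rho=1$, $\vec u=0$ and $p=\bar p:=1/\gamma$, so that its speed of sound is 1. Velocities are of size $\eps$, and the factor $\eps$ in \eqref{euler} means that time is measured on the scale of the flow. A state is \emph{admissible} if $\rho>0$ and $p>0$.

Define $z=(\gamma p)^{1/\gamma}$, $H=\sqrt{\rho z}$ and $\vec y=\sqrt\rho\,\vec u$. Up to the factor $\sqrt{\gamma p}$, the length of $\vec y$ is the local Mach number. The function $H$ is concave in $U$ with definite Hessian, and it is $\rho$ times an increasing function of the specific entropy. Thus solutions of Riemann problems satisfy $\eps\del_tH+\div(H\vec u)\ge0$. The entropy used throughout is
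\begin{align}
\eta:=E-\bar E+\frac{\rho+1-2H}{\gamma-1}=\frac{|\vec y|^2}2+\frac1{\gamma-1}\Big(\frac{z^\gamma-1}\gamma-(z-1)+(\sqrt z-\sqrt\rho)^2\Big).\label{eta}
\end{align}
It is convex, has a non-degenerate minimum at $\bar U$ and grows at most linearly. Hence
\begin{align}
\eta(U)\asymp\min\big(|U-\bar U|^2,\,|U-\bar U|\big).\label{growth}
\end{align}
In terms of perturbations $(\rho',\vec u',p')$ its Hessian at $\bar U$ is the quadratic form
\begin{align}
|U'|_*^2=|\vec u'|^2+p'^2+\frac{(p'-\rho')^2}{2(\gamma-1)}.\label{hess}
\end{align}

\subsection{Finite volume scheme}

A \emph{pattern} is a $\Lambda$-periodic face-to-face tiling of $\mathbb R^d$ by convex polytopes. A period may contain any finite number of cells. The mesh of $\T$ is the pattern scaled by $h$, with $1/h\in\mathbb N$. A \emph{half-face} is a pair $(K,\sigma)$ of a cell and one of its faces. Its outer normal is $\vec n=\vec n_{K\sigma}$, and $L$ denotes the cell on the other side of $\sigma$.

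Let $W_{K\sigma}(\xi)$ be the exact self-similar solution of the Riemann problem between $U_K^n$ and $U_L^n$ in the direction $\vec n$, for $\eps=1$. It may contain vacuum. Let $U_\sigma^\circ=W_{K\sigma}(0)$; at a stationary discontinuity both cells use the same one-sided limit. The Godunov scheme is
\begin{align}
U_K^{n+1}=U_K^n-\frac{\Delta t_n}{\eps|K|}\sum_{\sigma\subset\del K}|\sigma|\,F(U^\circ_\sigma)\vec n_{K\sigma}.\label{scheme}
\end{align}
Let $S_n$ be the maximum of 1 and the moduli of all wave speeds in these Riemann problems. The time steps obey the \textsc{cfl} condition
\begin{align}
\kappa_0\le\frac{\Delta t_n}\eps\,S_n\max_K\frac{|\del K|}{|K|}\le\kappa\label{cfl}
\end{align}
with fixed $0<\kappa_0\le\kappa<1$. In particular $\Delta t_n\le C\eps h$. For admissible data the states remain admissible and $\sum\Delta t_n=\infty$ (Lemma \ref{lem:global}). The numerical solution $U_h$ is taken piecewise constant in space and time. Define
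\begin{align*}
\vec v_h=\frac{\vec y_h}\eps,\qquad\E_h(t)=\frac1{\eps^2}\int_\T\eta(U_h(t))\,\dd\vec x.
\end{align*}

\begin{definition}[Initial data]
Consider a sequence $h\to0$, $\eps\to0$. Admissible initial data have \emph{finite energy} if $\E_h(0)\to\E_0<\infty$ and $\vec v_h(0)\rightharpoonup\vec v_0$ in $L^2$. They are \emph{well-prepared} if in addition $\div\vec v_0=0$ and $\E_0=\frac12\|\vec v_0\|_2^2$.
\end{definition}

For example, one may take $\rho=1$, $p=\bar p$ and the cell averages of $\eps\vec v_0$ for any $\vec v_0\in L^2$. The distance to a velocity field $\tv$ is measured by
\begin{align}
e_h(t)=\frac12\|\vec v_h-\tv\|_2^2+\frac1{\eps^2}\int_\T\Big(\eta-\frac{|\vec y|^2}2\Big)=\E_h-\int_\T\vec v_h\cdot\tv+\frac12\|\tv\|_2^2.\label{eh}
\end{align}
Thus $e_h\to0$ implies that $\vec v_h\to\tv$ in $L^2$, and that $\rho_h-1$ and $p_h-\bar p$ are $o(\eps)$ in $L^1$.

\section{Limit equations}\label{sec:limit}

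\subsection{Effective viscosity}

Consider the unscaled pattern, a period $Y$, and the centroids $\vec x_K$ and $\vec x_\sigma$. Periodic families of numbers on the half-faces form a finite-dimensional space with scalar product
\begin{align*}
\langle a,b\rangle=\frac1{|Y|}\sum_{K\bmod\Lambda}\ \sum_{\sigma\subset\del K}|\sigma|\,a_{K\sigma}b_{K\sigma}.
\end{align*}
Such a family $f$ is a \emph{solenoidal flux} if $f_{K\sigma}=-f_{L\sigma}$ and $\sum_\sigma|\sigma|f_{K\sigma}=0$ for all $K$. For a matrix $A$ put $g^A_{K\sigma}=\vec n\cdot A(\vec x_\sigma-\vec x_K)$. By Gauss' theorem, $\sum_\sigma|\sigma|g^A_{K\sigma}=|K|\,\mathrm{tr}A$.

\begin{definition}[Viscosity tensor]
For a trace-free matrix $A$ let $J^A$ be the element of least norm among all families
\begin{align}
g^A_{K\sigma}+f_{K\sigma}-\boldsymbol\chi_K\cdot\vec n_{K\sigma},\label{cell}
\end{align}
where $f$ is a solenoidal flux and $(\boldsymbol\chi_K)$ is a periodic family of vectors. Define $\Q(A,B)=\langle J^A,J^B\rangle$ and $\Q(A)=\Q(A,A)$. The trace-free matrix $\Q A$ is defined by $\Q A:B=\Q(A,B)$.
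\end{definition}

With $(\nabla\vec v)_{ij}=\del_jv_i$, the limit equations will be
\begin{align}
\del_t\vec v+\div(\vec v\otimes\vec v)+\nabla\Pi=\nu\,\div(\Q\nabla\vec v),\qquad\div\vec v=0.\label{NS}
\end{align}

\begin{definition}[Classes of patterns]
A pattern is \emph{non-degenerate} if every periodic family $(\boldsymbol\chi_K)$ with $(\boldsymbol\chi_L-\boldsymbol\chi_K)\cdot\vec n=0$ on all faces is constant. It is a \emph{generic Voronoi pattern} if it is the Voronoi tiling of a periodic point set all of whose Delaunay cells are simplices.
\end{definition}

A pattern with one cell per period, such as the Cartesian grid, is trivially non-degenerate.

\begin{lemma}\label{lem:cell}
Let $A,B$ be trace-free.
\begin{enumerate}[i)]
\item One has $\langle g^A,J^B\rangle=\Q(A,B)$. In every cell $\sum_\sigma|\sigma|J^B_{K\sigma}=0$ and $\sum_\sigma|\sigma|J^B_{K\sigma}\vec n=0$. Moreover $J^B_{K\sigma}=P_K-P_\sigma$ with periodic numbers $P_K$ on cells and $P_\sigma$ on faces.
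\item $\Q(A)=0$ if and only if there is a periodic $\boldsymbol\chi$ such that $\vec w_K=A\vec x_K+\boldsymbol\chi_K$ has continuous normal components.
\item Generic Voronoi patterns are non-degenerate and satisfy $\Q(A)\asymp|A+A^{\mathrm T}|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The first sum vanishes for each term of \eqref{cell}. The other statements express that $J^B$ is orthogonal to all $\boldsymbol\chi\cdot\vec n$ and all $f$. Indeed, the solenoidal fluxes are the intersection of two subspaces, whose orthogonal complements consist of the families $P_\sigma$ and $P_K$, respectively.

ii) The values of \eqref{cell} on the two sides of a face add up to $(\vec w_L-\vec w_K)\cdot\vec n$. Conversely, if this jump vanishes, then $f=(\vec w_K-A\vec x_\sigma)\cdot\vec n$ is a solenoidal flux for which \eqref{cell} is zero.

iii) Let $I\vec w$ be the function that is affine on the Delaunay simplices and equals $\vec w_K$ at the generator of $K$. The edges of a simplex $S$ are the normals of Voronoi faces, and a symmetric matrix is determined by its quadratic form on these edges. Hence, on the mesh of size $h$, the symmetric gradient $\nabla^s$ satisfies
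\begin{align}
\|\nabla^sI\vec w\|^2_{L^2(S)}\le Ch^{d-2}\sum_{\text{edges }KL\text{ of }S}\big((\vec w_L-\vec w_K)\cdot\vec n\big)^2.\label{korn}
\end{align}
Thus the fields with continuous normal components are exactly the infinitesimal rigid motions of the generators. The periodic ones are constant, and by ii) the kernel of $\Q$ consists of the skew matrices.
\end{proof}

\subsection{Convergence of the scheme}

In all statements $h\to0$ and $\eps\to0$, the pattern is fixed, and $U_h$ solves \eqref{scheme}--\eqref{cfl}. The $L^2$-projection onto divergence-free fields is denoted by $\mathbb P$.

\begin{theorem}[Global limit on Voronoi meshes]\label{thm:leray}
Consider a generic Voronoi pattern and data of finite energy, and let $h/\eps\to\nu\in(0,\infty)$. Then along a subsequence, for every $T<\infty$,
\begin{align*}
\vec v_h\overset*\rightharpoonup\vec v\ \text{ in }L^\infty(0,T;L^2),\qquad\mathbb P\vec v_h\to\vec v\ \text{ in }L^2(0,T;L^2).
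\end{align*}
The limit is weakly continuous in $L^2$ and belongs to $L^2(0,T;H^1)$. It is a weak solution of \eqref{NS} with $\vec v(0)=\mathbb P\vec v_0$, and
\begin{align}
\frac12\|\vec v(t)\|_2^2+\nu\int_0^t\!\!\int_\T\Q(\nabla\vec v)\le\E_0\qquad\text{for all }t\ge0.\label{lerayineq}
\end{align}
For well-prepared data $\vec v$ is thus a Leray--Hopf solution. If $d=2$, the whole sequence converges. If $d=2$ and the data are well-prepared, then $\sup_{[0,T]}e_h\to0$ with $\tv=\vec v$.
\end{theorem}

On other patterns $\Q$ need not be coercive. The limit equations remain valid for smooth flows.

\begin{theorem}[Three regimes]\label{thm:smooth}
Let $h/\eps\to\nu\in[0,\infty]$. If $\nu>0$, assume that the pattern is non-degenerate.
\begin{enumerate}[i)]
\item Let $\nu<\infty$, let the data be well-prepared, and let $\tv$ be a smooth solution of \eqref{NS} on $[0,T]$ with $\tv(0)=\vec v_0$. Then $\sup_{[0,T]}e_h\to0$.
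\item Let $\nu=\infty$ and let the data have finite energy. Then every weak-$*$ limit $\vec v$ of $\vec v_h$ satisfies $\div\vec v=0$ and $\Q\nabla\vec v=0$ for almost all $t>0$.
\end{enumerate}
\end{theorem}

The last statement needs no condition on the pattern.

\begin{theorem}[Sharp resolution condition]\label{thm:iff}
Consider any pattern and well-prepared data. Let $\tv$ be a smooth solution of the incompressible Euler equations on $[0,T]$ with $\tv(0)=\vec v_0$ and $\Q(\nabla\tv)\not\equiv0$. Then $\sup_{[0,T]}e_h\to0$ if and only if $h/\eps\to0$.
\end{theorem}

The three Theorems are proved in Section \ref{app:limit} of the Appendix. Flows as in Theorem \ref{thm:iff} exist whenever $\Q\ne0$, because the gradients of divergence-free Fourier modes span the trace-free matrices. By Lemma \ref{lem:cell}, on a generic Voronoi pattern every flow that is not constant in space qualifies.

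{\sl Note}: The limit does not depend on the \textsc{cfl} number. The initial data in Theorem \ref{thm:leray} may contain acoustic waves with energy comparable to that of the flow, and also individual cells that are supersonic or nearly empty.

\subsection{Examples}

If a period consists of a single cell, this cell is centrally symmetric. Then $g^A$ is even under the exchange of opposite faces, whereas $f$ and $\boldsymbol\chi\cdot\vec n$ are odd. Therefore $J^A=g^A$ and
\begin{align*}
\Q(A)=\frac1{|K|}\sum_{\sigma\subset\del K}|\sigma|\big(\vec n\cdot A(\vec x_\sigma-\vec x_K)\big)^2.
\end{align*}
In the following $A^s$ is the symmetric part of $A$.

\paragraph{Hexagons.} For regular hexagons with unit distance between neighbouring centres one finds $\Q(A)=\frac14|A^s|^2$. This is a generic Voronoi pattern, and \eqref{NS} reads
\begin{align*}
\del_t\vec v+(\vec v\cdot\nabla)\vec v+\nabla\Pi=\frac\nu8\,\Delta\vec v.
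\end{align*}
The Godunov scheme thus converges for all times to the ordinary Navier--Stokes flow. In dimensional terms the kinematic viscosity is $ch/8$, with $c$ the speed of sound.

\paragraph{Truncated octahedra.} The body-centred cubic lattice with unit cube side gives a generic Voronoi pattern in three dimensions. Here $\Q(A)=\frac18\sum_iA_{ii}^2+\frac{\sqrt3}4\sum_{i<j}(A^s_{ij})^2$.

\paragraph{Cartesian grids.} For unit squares or cubes $\Q(A)=\frac12\sum_iA_{ii}^2$, and \eqref{NS} reads
\begin{align}
\del_tv_i+\vec v\cdot\nabla v_i+\del_i\Pi=\frac\nu2\,\del_i^2v_i\qquad(i=1,\dots,d).\label{cart}
\end{align}
The right-hand side is the term known from the modified equation. For $d=2$ smooth solutions of \eqref{cart} are global (Section \ref{app:square}), so that Theorem \ref{thm:smooth}\,i) applies for every $T$. For $\nu=\infty$ the limit satisfies $\del_iv_i=0$ for each $i$. In two dimensions only the shear flows $(v_1(x_2),v_2(x_1))$ survive, and every compactly supported vortex is lost instantaneously.

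\paragraph{Simplices.} On a simplex, any numbers with $\sum_\sigma|\sigma|g_{K\sigma}=0$ are the normal components of a vector. Hence $\Q=0$ on every simplicial pattern, in agreement with \cite{RB,Gui,DOR}.

\section{Conclusions and outlook}

The low Mach number problem of the Godunov scheme has been identified, for the full Euler equations, as a hydrodynamic limit. The scheme computes a viscous fluid with a Reynolds number proportional to $\eps/h$. The viscosity can be obtained from one period of the mesh by linear algebra. It acts on every strain on generic Voronoi meshes, on some strains on Cartesian grids, and on none on simplices.

The results are restricted to periodic meshes and to a constant background density. For degenerate patterns with $\Q\ne0$ the failure of the scheme is proved, but its limit is not identified. The truly multi-dimensional scheme of \cite{BK} is not covered either. On square cells a formal Taylor expansion of that scheme gives the viscous term of \eqref{cart}, multiplied by one minus the \textsc{cfl} number. Random Voronoi meshes and reconstructions of higher order are natural next cases.

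\begin{thebibliography}{99}\small
\bibitem{Bar} W. Barsukow, Stationarity preserving schemes for multi-dimensional linear systems, Math. Comp. 88 (2019).
\bibitem{BK} W. Barsukow, C. Klingenberg, Exact solution and the multidimensional Godunov scheme for the acoustic equations, arXiv:2004.04217.
\bibitem{BN} R. Bianchini, R. Natalini, Convergence of a vector BGK approximation for the incompressible Navier--Stokes equations, arXiv:1705.04026.
\bibitem{BJNOP} F. Bouchut, Y. Jobic, R. Natalini, R. Occelli, V. Pavan, Second-order entropy satisfying BGK-FVS schemes for incompressible Navier--Stokes equations, SMAI J. Comput. Math. 4 (2018).
\bibitem{BG} H. Brezis, T. Gallou\"et, Nonlinear Schr\"odinger evolution equations, Nonlinear Anal. 4 (1980).
\bibitem{CMS} C. Canc\`es, H. Mathis, N. Seguin, Error estimate for time-explicit finite volume approximation of strong solutions to systems of conservation laws, arXiv:1602.02128.
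\bibitem{CN} M. F. Carfora, R. Natalini, A discrete kinetic approximation for the incompressible Navier--Stokes equations, ESAIM: M2AN 42 (2008).
\bibitem{Daf} C. M. Dafermos, The second law of thermodynamics and stability, Arch. Rational Mech. Anal. 70 (1979).
\bibitem{Del} S. Dellacherie, Analysis of Godunov type schemes applied to the compressible Euler system at low Mach number, J. Comput. Phys. 229 (2010).
\bibitem{DOR} S. Dellacherie, P. Omnes, F. Rieper, The influence of cell geometry on the Godunov scheme applied to the linear wave equation, J. Comput. Phys. 229 (2010).
\bibitem{FHP} U. Frisch, B. Hasslacher, Y. Pomeau, Lattice-gas automata for the Navier--Stokes equation, Phys. Rev. Lett. 56 (1986).
\bibitem{GSR} F. Golse, L. Saint-Raymond, The Navier--Stokes limit of the Boltzmann equation for bounded collision kernels, Invent. Math. 155 (2004).
\bibitem{Gui} H. Guillard, On the behavior of upwind schemes in the low Mach number limit. IV: P0 approximation on triangular and tetrahedral cells, Comput. Fluids 38 (2009).
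\bibitem{GM} H. Guillard, A. Murrone, On the behavior of upwind schemes in the low Mach number limit: II. Godunov type schemes, Comput. Fluids 33 (2004).
\bibitem{GV} H. Guillard, C. Viozat, On the behaviour of upwind schemes in the low Mach number limit, Comput. Fluids 28 (1999).
\bibitem{Har} A. Harten, On the symmetric form of systems of conservation laws with entropy, J. Comput. Phys. 49 (1983).
\bibitem{HLS} R. Herbin, J.-C. Latch\'e, K. Saleh, Low Mach number limit of some staggered schemes for compressible barotropic flows, arXiv:1803.09568.
\bibitem{JY} M. Junk, W.-A. Yong, Rigorous Navier--Stokes limit of the lattice Boltzmann equation, Asymptot. Anal. 35 (2003).
\bibitem{LM} P.-L. Lions, N. Masmoudi, Une approche locale de la limite incompressible, C. R. Acad. Sci. Paris S\'er. I 329 (1999).
\bibitem{LSY} M. Luk\'a\v cov\'a-Medvi\v dov\'a, B. She, Y. Yuan, Error estimates of the Godunov method for the multidimensional compressible Euler system, arXiv:2111.05009.
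\bibitem{LY} M. Luk\'a\v cov\'a-Medvi\v dov\'a, Y. Yuan, Convergence of first-order finite volume method based on exact Riemann solver for the complete compressible Euler equations, arXiv:2105.02165.
\bibitem{MT} F. Murat, L. Tartar, H-convergence, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997.
\bibitem{PS} B. Perthame, C.-W. Shu, On positivity preserving finite volume schemes for Euler equations, Numer. Math. 73 (1996).
\bibitem{RB} F. Rieper, G. Bader, The influence of cell geometry on the accuracy of upwind schemes in the low Mach number regime, J. Comput. Phys. 228 (2009).
\bibitem{Tem} R. Temam, Navier--Stokes Equations: Theory and Numerical Analysis, North-Holland, 1977.
\bibitem{Toro} E. F. Toro, Riemann Solvers and Numerical Methods for Fluid Dynamics, 3rd ed., Springer, 2009.
\end{thebibliography}

\appendix

\section{The Riemann problem}\label{app:riemann}

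In this Section constants depend only on $\gamma$. The state $U_K$ is on the left, $u_K=\vec u_K\cdot\vec n$, and $c_K$ is its speed of sound. The following facts are standard (\cite{Toro}, Chapters 3 and 4). In the absence of vacuum, two states $U_K^*$, $U_L^*$ with common pressure $p^*$ and normal velocity $u^*$ meet at the contact discontinuity. One has $u^*=u_K-\varphi_K(p^*)=u_L+\varphi_L(p^*)$ with
\begin{align*}
\varphi_K(p)=\begin{cases}(p-p_K)\sqrt{\dfrac{2/\rho_K}{(\gamma+1)p+(\gamma-1)p_K}}&p>p_K\quad\text{(shock)}\\[3mm]
\dfrac{2c_K}{\gamma-1}\Big((p/p_K)^{\frac{\gamma-1}{2\gamma}}-1\Big)&p\le p_K\quad\text{(rarefaction).}\end{cases}
\end{align*}
Vacuum arises only between two rarefactions. A shock compresses by a factor of at most $\frac{\gamma+1}{\gamma-1}$, and the Mach number behind it, in its own frame, is at least $\ell:=\sqrt{(\gamma-1)/(2\gamma)}$. Therefore
\begin{align}
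W=U_K^*\ \text{ on }(u^*-\ell c_K^*,\,u^*),\qquad W=U_L^*\ \text{ on }(u^*,\,u^*+\ell c_L^*).\label{fill}
\end{align}
The \emph{flux defect} and the \emph{pressure defect} of a half-face are
\begin{align*}
r=F(U^\circ)\vec n-F(U_K)\vec n=-\int_{-\infty}^0(W-U_K)\,\dd\xi,\qquad j=p_K-p^\circ.
\end{align*}
The mass and momentum components of $r$ are denoted by $r^\rho$ and $\vec r^{\,m}$. Finally, $\eta_\sigma=\eta(U_K)+\eta(U_L)$.

\subsection{Large states}

\begin{lemma}\label{lem:large}
For all admissible $U_K,U_L$,
\begin{align*}
\rho^\circ+E^\circ\le C(\rho_K+E_K+\rho_L+E_L),\qquad\vec m^\circ\cdot\vec n\le C\rho_K\sqrt{(E_K+E_L)/\rho_L},\qquad\eta(U^\circ)\le C\eta_\sigma.
\end{align*}
\end{lemma}

\begin{proof}
If $\xi=0$ lies to the right of the contact, then $\vec m^\circ\cdot\vec n\le0$, and the first bound follows by symmetry. In vacuum the first two bounds are trivial. Let $\xi=0$ therefore lie to the left, so that $u^*\ge0$. If vacuum forms, read $u^*$ as the speed of its left edge, and $p^*=0$.

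The tangential velocity of $U^\circ$ is that of $U_K$. In a left rarefaction, density and pressure decrease, and the normal velocity increases by at most $2c_K/(\gamma-1)$. Across a left shock $0\le u^*<u_K$, and $\varphi_K(p^*)\le u_K$ gives $p^*\le CE_K$. In both cases $\rho^\circ\le C\rho_K$, $E^\circ\le CE_K$ and $p^*\le CE_K$. Hence
\begin{align*}
u^*\le u_L+\varphi_L(p^*)\le|u_L|+C\sqrt{E_K/\rho_L}.
\end{align*}
Moreover $\vec m^\circ\cdot\vec n\le C\rho_Ku^*$. This is clear unless $\xi=0$ lies ahead of a shock of speed $s\ge0$. In that case $\rho_Ku_K=\rho_K^*u^*-s(\rho_K^*-\rho_K)\le\rho_K^*u^*$. This proves the first two bounds.

For small $\eta_\sigma$ the third bound follows from $|W-\bar U|\le C(|U_K-\bar U|+|U_L-\bar U|)$. Otherwise it follows from the first bound and \eqref{growth}.
\end{proof}

\subsection{Dissipation and jumps}

For two states define
\begin{align*}
\Phi(V,V')&=2H\big(\tfrac{V+V'}2\big)-H(V)-H(V')\ge0,\\
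\delta(V,V')&=\frac{|\rho-\rho'|}{\rho+\rho'}+\frac{|p-p'|}{p+p'}+\min\Big(1,\sqrt{\tfrac{\rho+\rho'}{p+p'}}\,|\vec u-\vec u'|\Big).
\end{align*}
The function $\delta$ is bounded, and states with small $\delta$ have comparable densities and pressures. Therefore $\delta$ satisfies the triangle inequality up to a constant factor. The \emph{dissipation} of a face is
\begin{align*}
D=D_{K\sigma}+D_{L\sigma},\qquad D_{K\sigma}=\int_{-\infty}^0\Phi(W,U_K)\,\dd\xi,\qquad D_{L\sigma}=\int_0^\infty\Phi(W,U_L)\,\dd\xi.
\end{align*}
The Riemann problem is invariant under
\begin{align}
(\rho,\vec u,p,\xi)\mapsto(\lambda\rho,\ \vec u/\sqrt\lambda,\ p,\ \xi/\sqrt\lambda).\label{scale}
\end{align}
So are $\vec y$, $\delta$ and $D$. The invariance of $D$ is the reason for choosing the entropy $H$.

\begin{lemma}\label{lem:gap}
$\Phi(V,V')\ge c\,(\rho+\rho')^{1/2}(p+p')^{1/(2\gamma)}\,\delta(V,V')^2$.
\end{lemma}

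\begin{proof}
Write the densities as $\hat\rho(1\pm\alpha)$ and the pressures as $\hat p(1\pm\beta)$, and let $k=1/(2\gamma)<\frac12$. The mean state has pressure $\hat p(1+X)$ with $X=\frac{\gamma-1}8(1-\alpha^2)\hat\rho|\vec u-\vec u'|^2/\hat p$. Thus
\begin{align*}
\Phi=\hat\rho^{1/2}(\gamma\hat p)^k\Big(2(1+X)^k-(1+\alpha)^{1/2}(1+\beta)^k-(1-\alpha)^{1/2}(1-\beta)^k\Big).
\end{align*}
The function $(1+\alpha)^{1/2}(1+\beta)^k$ is concave on $[-1,1]^2$, with definite Hessian at the origin. So the bracket is at least $c(\alpha^2+\beta^2+\min(1,X))$. Distinguishing $|\alpha|\le\frac12$ from $|\alpha|>\frac12$ shows that this is at least $c\delta^2$.
\end{proof}

A state is called \emph{quiet} if $|p-\bar p|+|\vec y|\le a_0$, with $a_0$ fixed in the next Lemma. The density of a quiet state is arbitrary.

\begin{lemma}\label{lem:local}
There are $a_0,D_0>0$ with the following property. Let $U_K$ be quiet, let $U_L$ be any admissible state, and let $D\le D_0$. Then there is no vacuum, $U^\circ\in\{U_K^*,U_L^*\}$, and with $\mu:=\sqrt{\rho_K+\rho_L}\,|u^*|$
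\begin{align}
\delta(U_K,U_K^*)^2+\delta(U_L,U_L^*)^2&\le CD,\qquad\mu\le C,\qquad\mu\,\delta(U_K,U_L)^2\le CD,\label{loc1}\\
|p_L-p_K|+|(\vec y_L-\vec y_K)\cdot\vec n|&\le C\sqrt D.\label{loc2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{scale} one may take $\rho_K=1$, so that $U_K$ is close to $\bar U$. Lemma \ref{lem:gap} is used in the following form. If a state $V$ with pressure at least $\bar p/2$ fills an interval of length $l$ in $\xi<0$, then
\begin{align}
D\ge c\,l\sqrt{\rho_V+\rho_K}\;\delta(V,U_K)^2.\label{interval}
\end{align}
The same holds in $\xi>0$ with $U_L$ in place of $U_K$.

\emph{Left wave.} Fix a small $\theta>0$ and let $a_0\le\theta$. Suppose that the left wave is a rarefaction reaching the pressure $p_K-\theta$. The part of the fan with $\theta/2<p_K-p<\theta$ lies in $\xi<0$ and has length at least $c\theta$. Then $D\ge c\theta^3$, which is excluded for small $D_0$. So there is no vacuum, and $p^*\ge p_K-\theta$. It follows that $c_K^*\ge\frac12$ and $u^*\le C\theta\le\ell c_K^*/2$.

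By \eqref{fill}, $U_K^*$ fills an interval of length $\ell c_K^*/2$ in $\xi<0$. Since $\sqrt{\rho_K^*}\,c_K^*=\sqrt{\gamma p^*}\ge c$, \eqref{interval} gives $\delta(U_K,U_K^*)^2\le CD$. After decreasing $a_0$ and $D_0$ one has $|u^*|\le\ell/8$.

\emph{Right wave.} Suppose that $u^*<-\ell c_L^*/2$. Then $c_L^*<\frac14$, so that $\rho_L^*\ge4$ and $\delta(U_L^*,U_K)\ge c$. Also $U_L^*$ fills an interval of length $\ell c_L^*/2$ in $\xi<0$. Now \eqref{interval} gives $D\ge c$, which is excluded. Hence $u^*\ge-\ell c_L^*/2$, and $U_L^*$ fills an interval of length $\ell c_L^*/2$ in $\xi>0$. This gives $\delta(U_L,U_L^*)^2\le CD$. It also shows that $\xi=0$ lies between the two acoustic waves.

\emph{Contact.} If $u^*>0$, then $U_K^*$ fills $(0,u^*)$, and $\mu\,\delta(U_K^*,U_L)^2\le CD$. If $u^*<0$, then $U_L^*$ fills $(u^*,0)$, and $\mu\,\delta(U_L^*,U_K)^2\le CD$. For $\rho_L\le4$ the bound $\mu\le C$ is obvious. For $\rho_L>4$ these distances are bounded below, so that $\mu\le CD$. The triangle inequality completes \eqref{loc1}.

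Finally, $p_K=p^*+O(\sqrt D)$ and $\vec y_K\cdot\vec n=\sqrt{\rho_K}\,u^*+O(\sqrt D)$, and likewise for $L$. Together with
\begin{align*}
|u^*|\,|\sqrt{\rho_L}-\sqrt{\rho_K}|\le\mu\,\delta(U_K,U_L)\le C\sqrt{\mu D}
\end{align*}
this proves \eqref{loc2}.
\end{proof}

A face is called \emph{tame} if both states are quiet and $D\le D_0$, and \emph{wild} otherwise. Near $\bar U$ one has $D\le C\eta_\sigma$. Fix $\eta_0>0$ so small that all faces with $\eta_\sigma\le\eta_0$ are tame. Let $\mathsf e=(1,-\vec n,\frac1{\gamma-1})$ be the eigenvector of $F'(\bar U)\vec n$ for the eigenvalue $-1$. By \eqref{hess}, $|\mathsf e|_*^2=2$.

\begin{lemma}\label{lem:defect}
Let $\omega=\eta_\sigma^{1/4}+\eta_\sigma^{1/2}$.
\begin{enumerate}[i)]
\item On wild faces $\eta_\sigma>\eta_0$ and $|j|+|r^\rho|+|\vec r^{\,m}|\le C\eta_\sigma$.
\item On tame faces $|j|+|\vec r^{\,m}|\le C\sqrt D$ and $|r^\rho-j|+|\vec r^{\,m}+j\vec n|\le C\omega\sqrt D$.
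\item If $\eta_\sigma\le\eta_0$, then $\int_{-1}^0(W-U_K)\,\dd\xi=-j\mathsf e+O(\omega\sqrt D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pressure and the fluxes of mass and momentum are bounded by $C(\rho+E)$. So i) follows from Lemma \ref{lem:large} and \eqref{growth}.

On a tame face $j=p_K-p^*=O(\sqrt D)$. The defect $r$ is the sum of an acoustic part $(F(U_K^*)-F(U_K))\vec n$ and a contact part, which is either $0$ or $u^*(U_L^*-U_K^*)$. Put $R=\sqrt{\rho_K+\rho_L}$. By \eqref{scale}, the acoustic part has mass component $O(R|j|)$ and momentum component $O(|j|)$. Since $\vec y$ is bounded,
\begin{align*}
|\rho_L^*-\rho_K^*|\le CR^2\,\delta(U_K^*,U_L^*),\qquad|\vec m_L^*-\vec m_K^*|\le CR\,\delta(U_K^*,U_L^*).
\end{align*}
By \eqref{loc1} the contact part thus has mass component $O(R\sqrt{\mu D})$ and momentum component $O(\sqrt{\mu D})$. This proves the first bound in ii). It also proves the second one if $\eta_\sigma>\eta_0$, because then $\omega\ge c(1+R)$.

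Let $\eta_\sigma\le\eta_0$. The left wave is located at $\xi=-1+O(\eta_\sigma^{1/2})$ and has amplitude $O(|j|)$, and $U_K^*-U_K=-j\mathsf e+O(\eta_\sigma^{1/2}|j|)$. Moreover $\mu\le C\eta_\sigma^{1/2}$, so the contact contributes $O(\eta_\sigma^{1/4}\sqrt D)$ to the integral of $W-U_K$. This proves iii), and the same formula for the integral over $(-\infty,0)$. The latter is the second bound in ii).
\end{proof}

\section{Derivation of the limit equations}\label{app:limit}

From now on constants may also depend on the pattern, on $\kappa$, on $T$ and on $\sup_h\E_h(0)$.

\subsection{Entropy inequality}

Put $\tau=\Delta t_n/\eps$ and $\xi_K=|K|/(\tau|\del K|)$. By \eqref{cfl}, $\xi_K\ge S_n/\kappa$. Since $\sum_\sigma|\sigma|F(U_K)\vec n=0$, the scheme is the average
\begin{align}
U_K^{n+1}=\frac\tau{|K|}\sum_{\sigma\subset\del K}|\sigma|\int_{-\xi_K}^0W_{K\sigma}(\xi)\,\dd\xi,\label{average}
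\end{align}
and $W_{K\sigma}=U_K^n$ on $(-\xi_K,-\kappa\xi_K)$.

\begin{lemma}\label{lem:global}
For admissible initial data all $U_K^n$ are admissible, and $\sum_n\Delta t_n=\infty$.
\end{lemma}

\begin{proof}
Admissibility follows from \eqref{average} by convexity. In this proof constants may depend on $h$, $\eps$ and the data. By conservation, $\rho_K^n$ and $E_K^n$ are bounded, and by Lemma \ref{lem:large} so are the mass fluxes.

Suppose that $\sum\Delta t_n<\infty$. Then every $\rho_K^n$ has a limit. Let $\mathcal A$ be the set of cells in which this limit is zero, and let $M^n$ be the mass they contain. Outside $\mathcal A$ the density is bounded below. The second bound of Lemma \ref{lem:large} therefore gives $M^{n+1}\ge(1-C\Delta t_n)M^n$. If $\mathcal A$ is not empty, $M^n$ stays away from zero, a contradiction. So all densities are bounded below. Then $S_n$ is bounded, and \eqref{cfl} bounds $\Delta t_n$ from below, which is again a contradiction.
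\end{proof}

With $\eta(V|V')=\eta(V)-\eta(V')-\eta'(V')(V-V')$ define
\begin{align*}
\Gamma_K=\sum_{\sigma\subset\del K}|\sigma|\int_{-\xi_K}^0\eta(W_{K\sigma}|U_K^{n+1})\,\dd\xi,\qquad\D^n=\frac1{\eps^3}\sum_K\Gamma_K.
\end{align*}
Then $\tau\Gamma_K/|K|$ is the gap in Jensen's inequality for $\eta$ and the average \eqref{average}. The entropy inequality of the Riemann problem, integrated over $\xi<0$, yields
\begin{align}
|K|\big(H_K^{n+1}-H_K^n\big)+\tau\sum_\sigma|\sigma|H_\sigma^\circ\vec u_\sigma^\circ\cdot\vec n\ \ge\ \frac{\gamma-1}2\,\tau\Gamma_K\ge0.\label{cellH}
\end{align}
Summing over the cells and using conservation of mass and energy,
\begin{align}
\E_h^{n+1}+\Delta t_n\D^n\le\E_h^n.\label{energy}
\end{align}

The state $U_K^{n+1}$ is also the average of $\kappa W+(1-\kappa)U_K^n$ over $(-\kappa\xi_K,0)$. Apply Jensen's inequality to this average. For a convex function on a segment, the Jensen gap with weights $\kappa$, $1-\kappa$ is at least $2\min(\kappa,1-\kappa)$ times the gap at the midpoint. Therefore $\Gamma_K\ge c\sum_\sigma|\sigma|D_{K\sigma}$, and
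\begin{align}
h^{d-1}\sum_\sigma D_\sigma\le C\eps^3\D^n.\label{sumD}
\end{align}

\subsection{Passage to the limit}

A quantity on cells or half-faces is regarded as a function on $\T$ that is constant on each scaled period. It has one component for each class of cells or half-faces modulo $\Lambda$. Weak limits are taken class by class. For smooth $\theta$, the sum $\sum_{K,\sigma}h|\sigma|a_{K\sigma}\theta_{K\sigma}(\vec x_K)$ equals $\int_\T\langle a,\theta\rangle$ up to $O(h\|a\|_1)$. Let
\begin{align*}
b_h(t)=\frac1{\eps^2}\sum_{\sigma\text{ wild}}h|\sigma|\,\eta_\sigma.
\end{align*}
By \eqref{energy} and \eqref{sumD}, $b_h\le C$, and on $(0,T)\times\T$
\begin{align}
\|\eta_\sigma\|_{L^\infty L^1}\le C\eps^2,\qquad\|D\|_{L^1}\le C\eps^3h,\qquad\|\omega\sqrt D\|_{L^1}\le C\eps^2h^{1/2}.\label{bounds}
\end{align}
The faces with $\eta_\sigma>\eta_0$ occupy a volume $O(\eps^2)$. Lemma \ref{lem:defect} gives
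\begin{align}
\|j\|_{L^1}+\|r^\rho\|_{L^1}+\|\vec r^{\,m}\|_{L^1}=o(\eps).\label{small}
\end{align}
Since $(\sqrt\rho-1)^2\le C\eta$, one also has $\vec m_h/\eps=\vec v_h+O(\eps)$ in $L^\infty L^1$.

Let $h/\eps\to\nu$. Pass to a subsequence along which $\vec v_h\rightharpoonup\vec v$, $b_h\rightharpoonup b$, and $\vec v_h\otimes\vec v_h$ converges, all in the weak-$*$ sense. By Helly's theorem one may assume that $\E_h(t)\to\E(t)$ for every $t$. Expressions that are linear in $\nabla\vec v$ are understood after integration by parts in $\vec x$.

\begin{proposition}\label{prop:limit}
Let the data have finite energy. If $\nu>0$, assume that the pattern is non-degenerate or that $\vec v_h$ converges strongly in $L^2((0,T)\times\T)$. Then $\div\vec v=0$, and for $\nu=\infty$ also $\Q\nabla\vec v=0$.

For $\nu<\infty$, $\mathbb P\vec v_h(t)\rightharpoonup\vec v(t)$ uniformly on $[0,T]$, and $\vec v$ is weakly continuous with $\vec v(0)=\mathbb P\vec v_0$. For all smooth divergence-free $\vec w$, all smooth trace-free $B$ and all $t\le T$,
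\begin{align}
\bigg|\Big[\int_\T\vec v\cdot\vec w\Big]_0^t-\lim\int_0^t\!\!\int_\T\Big(\vec v\cdot\del_t\vec w+\vec v_h\otimes\vec v_h:\nabla\vec w-\nu\Q(\nabla\vec v,\nabla\vec w)\Big)\bigg|&\le C_{\vec w}\int_0^tb,\label{limmom}\\
\E(t)+\nu\int_0^t\!\!\int_\T\Big(2\Q(\nabla\vec v,B)-\Q(B)\Big)&\le\E_0+C_B\int_0^tb.\label{limen}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: Leading order.} Let $\theta_K$ and $\theta_\sigma$ be the averages of a smooth function over cells and faces. Write $\del_t^+$ for the forward difference quotient, which is the derivative of the piecewise linear interpolant in time. Conservativity and Gauss' theorem give
\begin{align}
\eps\int_\T\theta\,\del_t^+U_h=\int_\T F(U_h)\nabla\theta+\sum_{K,\sigma}|\sigma|\,r_{K\sigma}(\theta_\sigma-\theta_K).\label{weak}
\end{align}
The function $(p_h-\bar p)/\eps$ is bounded in $L^\infty L^2$, up to a remainder that is $O(\eps)$ in $L^\infty L^1$. Let $a$ be its weak limit along a further subsequence. Dividing \eqref{weak} by $\eps$ and using \eqref{small} yields $\div\vec v=0$ and $\nabla a=0$.

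Now $p_K-p_L=j_{K\sigma}-j_{L\sigma}$ and $(\vec m_L-\vec m_K)\cdot\vec n=r^\rho_{K\sigma}+r^\rho_{L\sigma}$. By \eqref{small} the limit of the pressure is therefore the same in all classes. For $\nu>0$ the same is true of the velocity, by either of the two assumptions. Consequently, in every class of half-faces,
\begin{align}
(p^\circ-\bar p)/\eps\rightharpoonup a,\qquad\vec m^\circ\cdot\vec n/\eps\rightharpoonup\vec v\cdot\vec n.\label{classes}
\end{align}

\emph{Step 2: The cell problem.} Let $\nu>0$. Define $J_h=j/(\eps h)$ on tame faces and $J_h=0$ on wild ones. By \eqref{bounds}, $\|J_h\|^2_{L^2}\le C\eps/h$. Let $J$ be a weak limit; it vanishes if $\nu=\infty$. Write $X\simeq X'$ if
\begin{align*}
\Big|\int_0^t\!\!\int_\T(X-X')\theta\Big|\le\frac{C_\theta}\nu\int_0^tb\qquad\text{for all smooth }\theta\text{ and all }t\le T.
\end{align*}
For a sequence $X_h$ the upper limit of the left-hand side is meant. Lemma \ref{lem:defect} and \eqref{bounds} show that
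\begin{align}
\frac j{\eps h}\simeq J,\qquad\frac{r^\rho}{\eps h}\simeq J,\qquad\frac{\vec r^{\,m}}{\eps h}\simeq-J\vec n.\label{three}
\end{align}
For all periodic $\boldsymbol\chi$, solenoidal fluxes $f$ and constant trace-free $B$ the following is claimed:
\begin{align}
\langle J,\boldsymbol\chi\cdot\vec n\rangle\simeq0,\qquad\langle J,f\rangle\simeq0,\qquad\langle J,J^B\rangle\simeq\Q(\nabla\vec v,B).\label{claim}
\end{align}

The scheme reads $\eps^{-1}\sum_\sigma|\sigma|r_{K\sigma}=-|K|\del_t^+U_K$, and $\|U_h-\bar U\|_{L^\infty L^1}\le C\eps$. For any periodic numbers $\alpha_K$, integration by parts in time thus gives
\begin{align}
\int_0^t\frac1\eps\sum_K\alpha_K\theta(\vec x_K)\sum_\sigma|\sigma|\,r_{K\sigma}=O(\eps).\label{balance}
\end{align}
The momentum components of \eqref{balance}, together with \eqref{three}, prove the first claim.

For the second claim use $j=(p_K-\bar p)-(p^\circ-\bar p)$ and both properties of $f$:
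\begin{align*}
\frac1\eps\sum_{K,\sigma}|\sigma|\,j f_{K\sigma}\,\theta(\vec x_K)=\sum_{K,\sigma}|\sigma|\,\frac{p^\circ_\sigma-\bar p}\eps\,f_{K\sigma}\big(\theta(\vec x_\sigma)-\theta(\vec x_K)\big).
\end{align*}
By \eqref{classes} the time integral of the right-hand side converges to $\int_0^t\int_\T a\,\vec k\cdot\nabla\theta$ with a constant vector $\vec k$. This vanishes because $\nabla a=0$.

For the third claim use $r^\rho=(\vec m^\circ-\vec m_K)\cdot\vec n$ and Lemma \ref{lem:cell}\,i):
\begin{align*}
\frac1\eps\sum_{K,\sigma}|\sigma|\,r^\rho J^B_{K\sigma}\,\theta(\vec x_K)=\frac1\eps\sum_KP_K\theta(\vec x_K)\sum_\sigma|\sigma|r^\rho+\sum_{K,\sigma}|\sigma|\,P_\sigma\frac{\vec m^\circ_\sigma\cdot\vec n}\eps\big(\theta(\vec x_\sigma)-\theta(\vec x_K)\big).
\end{align*}
After integration in time the first term vanishes by \eqref{balance}. By \eqref{classes} the second one converges to
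\begin{align*}
\int_0^t\!\!\int_\T\langle P_\sigma,g^{\vec v\otimes\nabla\theta}\rangle=-\int_0^t\!\!\int_\T\theta\,\langle P_\sigma,g^{\nabla\vec v}\rangle=\int_0^t\!\!\int_\T\theta\,\langle J^B,g^{\nabla\vec v}\rangle.
\end{align*}
The last equality holds because $\langle P_K,g^{\nabla\vec v}\rangle$ is a multiple of $\div\vec v$. This proves \eqref{claim}. For $\nu=\infty$ the third claim says that $\Q\nabla\vec v=0$.

\emph{Step 3: Momentum.} Let $\nu<\infty$. For divergence-free $\vec w$ the pressure drops out of \eqref{weak}:
\begin{align}
\int_\T\vec w\cdot\del_t^+\frac{\vec m_h}\eps=\int_\T\vec v_h\otimes\vec v_h:\nabla\vec w+\frac1{\eps^2}\sum_{K,\sigma}|\sigma|\,\vec r^{\,m}\cdot(\vec w_\sigma-\vec w_K).\label{mom}
\end{align}
By Lemma \ref{lem:defect} and \eqref{sumD}, the last term is bounded by $C_{\vec w}(b_h+\sqrt{h\D/\eps})$. So the left-hand side is bounded in $L^2(0,T)$, and the Arzel\`a--Ascoli theorem gives the uniform weak convergence of $\mathbb P\vec v_h$. For $\nu=0$ the same bound proves \eqref{limmom}, and \eqref{limen} follows from \eqref{energy}.

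Let $\nu>0$. One has $\vec w_\sigma-\vec w_K=\nabla\vec w\,(\vec x_\sigma-\vec x_K)+O(h^2)$. By \eqref{three} the time integral of the last term in \eqref{mom} tends to $-\nu\int_0^t\int_\T\langle J,g^{\nabla\vec w}\rangle$, up to $C_{\vec w}\int_0^tb$. For constant trace-free $A$, \eqref{cell} and \eqref{claim} give $\langle J,g^A\rangle\simeq\langle J,J^A\rangle\simeq\Q(\nabla\vec v,A)$. Expanding $\nabla\vec w$ in a basis proves \eqref{limmom}.

\emph{Step 4: Energy.} Let $0<\nu<\infty$. Consider a cell with $\hat\eta:=\max_{\sigma\subset\del K}\eta_\sigma\le\eta_0$. Define
\begin{align*}
\Psi_\sigma=-\eps h\,J^B_{K\sigma}\,\mathsf e,\qquad B=B(t,\vec x_K).
\end{align*}
By Lemma \ref{lem:cell}\,i), $\sum_\sigma|\sigma|\Psi_\sigma=0$. All states in \eqref{average} lie within $C\hat\eta^{1/2}$ of $\bar U$. For small $\eta_0$ therefore
\begin{align*}
\eta(W|U_K^{n+1})\ge\frac{1-C\hat\eta^{1/2}}2\,|W-U_K^{n+1}|_*^2\ge(W-U_K^{n+1},\Psi_\sigma)_*-\frac{1+C\hat\eta^{1/2}}2\,|\Psi_\sigma|_*^2.
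\end{align*}
Integrate over $(-1,0)\subset(-\xi_K,0)$ and sum over $\sigma$. Since the $\Psi_\sigma$ sum to zero, $U_K^{n+1}$ may be replaced by $U_K^n$. This is why the time step does not enter the limit. Lemma \ref{lem:defect}\,iii) gives
\begin{align*}
\Gamma_K\ge\sum_\sigma|\sigma|\Big((\eps h)^2\big(2J_hJ^B-(J^B)^2\big)-C_B(\eps h)^2\hat\eta^{1/2}-C_B\,\eps h\,\omega\sqrt D\Big).
\end{align*}
On the other cells use $\Gamma_K\ge0$. Their volume is $O(\eps^2)$ and $J_h$ is bounded in $L^2$, so leaving them out does not change the limit. By \eqref{bounds} the two error terms contribute $O(h^{1/2})$ to $\int\D\,\dd t$. Hence \eqref{energy} yields
\begin{align*}
\E(t)+\nu\int_0^t\!\!\int_\T\Big(2\langle J,J^B\rangle-\Q(B)\Big)\le\E_0.
\end{align*}
The third claim in \eqref{claim} turns this into \eqref{limen}.
\end{proof}

\subsection{Smooth flows}

For bounded $\tv$ one has $\eps^{-2}\eta\le|\vec v_h-\tv|^2+|\tv|^2+\eps^{-2}(\eta-\frac12|\vec y|^2)$. The wild faces occupy a volume $O(\eps^2)$, and therefore
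\begin{align}
b_h\le Ce_h+C\eps^2.\label{be}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Part ii) is contained in Proposition \ref{prop:limit}. For part i), take a subsequence as in the Proposition. By \eqref{eh}, $e_h(t)$ converges for every $t$ to $e(t)=\E(t)-\int_\T\vec v\cdot\tv+\frac12\|\tv\|_2^2$. Testing the equation for $\tv$ with $\vec v$ and with $\tv$ gives
\begin{align*}
\int_\T\vec v\cdot\del_t\tv=-\int_\T\Big(\vec v\cdot(\tv\cdot\nabla)\tv+\nu\Q(\nabla\vec v,\nabla\tv)\Big),\qquad\frac12\|\tv(t)\|_2^2=\E_0-\nu\int_0^t\!\!\int_\T\Q(\nabla\tv).
\end{align*}
Combine this with \eqref{limmom} for $\vec w=\tv$ and with \eqref{limen} for $B=\nabla\tv$. All terms containing $\Q$ cancel, and with \eqref{be}
\begin{align*}
e(t)\le-\lim\int_0^t\!\!\int_\T(\vec v_h-\tv)\otimes(\vec v_h-\tv):\nabla\tv+C\int_0^tb\le C\int_0^te.
\end{align*}
By Gronwall's lemma $e=0$. Hence $\vec v=\tv$, and $\E=\frac12\|\tv\|_2^2$ is continuous. The monotone functions $\E_h$ then converge uniformly, and so does $e_h$. Every subsequence contains a subsequence of this kind, which proves the assertion.
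\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Sufficiency is the case $\nu=0$ of Theorem \ref{thm:smooth}. Conversely, suppose that $\sup e_h\to0$ and that $h/\eps\to\nu>0$ along a subsequence. Then $\vec v_h\to\tv$ strongly, so Proposition \ref{prop:limit} applies, and $b=0$ by \eqref{be}. Moreover $\E(T)=\frac12\|\tv(T)\|_2^2=\E_0$. For $\nu<\infty$, \eqref{limen} with $B=\nabla\tv$ gives $\Q(\nabla\tv)\equiv0$. For $\nu=\infty$ the Proposition gives this directly. Both contradict the assumption.
\end{proof}

\subsection{Voronoi meshes}

Consider now a generic Voronoi pattern and $0<\nu<\infty$, so that $\eps\asymp h$. A time step is called \emph{calm} if $\D^n\le h^{-1/2}$. By \eqref{energy} the other steps have total length $O(h^{1/2})$.

\begin{lemma}\label{lem:calm}
For small $h$, in every calm step all faces are tame and $\|\nabla I\vec v_h\|_2^2\le C\D^n$.
\end{lemma}

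\begin{proof}
By \eqref{sumD} and $d\le3$,
\begin{align}
\max_\sigma D_\sigma\le Ch^{7/2-d}\le Ch^{1/2},\qquad h^{d-2}\sum_\sigma D_\sigma\le Ch^2\D^n\le Ch^{3/2}.\label{calmD}
\end{align}
It thus remains to show that all cells are quiet. Suppose that they are not.

A cell that is not quiet has $\eta\ge c$, so there are at most $Ch^{2-d}$ such cells. The torus contains a number of disjoint balls of radius $c_1h^{1/3}$ that is proportional to $c_1^{-d}h^{-d/3}$. For small $c_1$, one of them contains only generators of quiet cells. Lift the mesh to $\mathbb R^d$. Let $R$ be the distance from the centre of this ball to the nearest generator $\vec x_*$ of a cell that is not quiet. Then $c_1h^{1/3}\le R\le C$.

Let $\mathcal B$ be the concentric ball of radius $R-Ch$, with $C$ so large that all Delaunay simplices meeting $\mathcal B$ have only quiet vertices. Put $w=(I\vec y,\,Ip-\bar p)$. From \eqref{korn}, \eqref{loc2}, \eqref{calmD} and the energy bound,
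\begin{align*}
\|\nabla^sI\vec y\|_{L^2(\mathcal B)}+\|\nabla Ip\|_{L^2(\mathcal B)}\le Ch^{3/4},\qquad\|w\|_{L^2(\mathcal B)}\le Ch.
\end{align*}
The inequalities of Korn and Sobolev, scaled to $\mathcal B$, give
\begin{align*}
\|w\|_{L^6(\mathcal B)}\le CR^{-d/3}\big(Rh^{3/4}+h\big)\le Ch^{2/3}.
\end{align*}
By the inverse inequality, $|w|\le Ch^{2/3-d/6}\le Ch^{1/6}$ on every simplex contained in $\mathcal B$.

One of these simplices is joined to a simplex with vertex $\vec x_*$ by a chain of boundedly many simplices, in which consecutive ones share a facet. Each link of the chain adds one vertex $L$. This vertex is connected to the $d$ vertices $K$ of the common facet by edges with linearly independent directions. If these $K$ are quiet, then \eqref{loc2}, in which $U_L$ is arbitrary, gives
\begin{align*}
|w_L|\le C\big(\max_K|w_K|+h^{1/4}\big).
\end{align*}
By induction $|w|\le Ch^{1/6}$ at all vertices of the chain, and all of them are quiet. This contradicts the choice of $\vec x_*$.

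So all faces are tame. The gradient bound follows from \eqref{korn}, \eqref{loc2}, \eqref{sumD} and Korn's inequality on $\T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:leray}]
The pattern is non-degenerate, so Proposition \ref{prop:limit} applies. A diagonal argument covers all $T$. The function $b_h$ is bounded, and by Lemma \ref{lem:calm} it vanishes in calm steps. Hence $b=0$.

In calm steps $\|\vec v_h-I\vec v_h\|_2\le Ch\|\nabla I\vec v_h\|_2$. It follows that $\vec v\in L^2(0,T;H^1)$. Approximating $\nabla\vec v$ by smooth $B$ in \eqref{limen} gives
\begin{align}
\E(t)+\nu\int_0^t\!\!\int_\T\Q(\nabla\vec v)\le\E_0.\label{EE}
\end{align}
Since $\frac12\|\vec v(t)\|_2^2\le\E(t)$, this implies \eqref{lerayineq}. For the projection $\mathsf P_M$ onto Fourier modes with wave number at most $M$ it also follows that
\begin{align}
\limsup_{h\to0}\|\vec v_h-\mathsf P_M\vec v_h\|_{L^2(0,T;L^2)}\le C/M.\label{tail}
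\end{align}
Each Fourier coefficient of $\mathbb P\vec v_h$ converges uniformly in time. So $\mathbb P\vec v_h\to\vec v$ in $L^2(0,T;L^2)$.

It remains to identify the quadratic term in \eqref{limmom}. This follows the argument of \cite{LM}. Fix $M$ and split $\mathsf P_M\vec m_h/\eps=\vec s_h+\vec q_h$ into a divergence-free part and a gradient. Then $\vec s_h\to\mathsf P_M\vec v$ uniformly, and $\vec q_h\rightharpoonup0$. Define $\pi=2H-\rho-1$ and $a_h=\mathsf P_M\pi_h/\eps$. Both $\vec q_h$ and $a_h$ stay in bounded sets of finite-dimensional spaces. From \eqref{eta},
\begin{align*}
|p-\bar p-\pi|\le C\eta,\qquad|H\vec u-\vec m|=|\vec y|\,|\sqrt z-\sqrt\rho|\le C\eta.
\end{align*}
By Lemma \ref{lem:large} the numerical flux of $\pi$ is therefore $\vec m^\circ\cdot\vec n+O(\eta_\sigma)$. The left-hand sides of \eqref{cellH} are non-negative, and their sum over all cells and steps is at most $\frac{\gamma-1}2\eps^2\E_h(0)$. Together with \eqref{weak} and \eqref{small} this gives
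\begin{align*}
\eps\,\del_t^+a_h+\div\vec q_h\to0,\qquad\eps\,\del_t^+\vec q_h+\nabla a_h\to0\qquad\text{in }L^1(0,T).
\end{align*}
As $\Delta t_n\le C\eps h$, also $a_h^{n+1}-a_h^n\to0$ in $L^1(0,T)$. The discrete product rule now shows that
\begin{align*}
\div(\vec q_h\otimes\vec q_h)=\nabla\frac{|\vec q_h|^2}2+\vec q_h\,\div\vec q_h=\nabla\frac{|\vec q_h|^2-a_h^2}2-\eps\,\del_t^+(a_h\vec q_h)+o(1).
\end{align*}
Tested with a divergence-free field, this vanishes in the limit. The mixed products of $\vec s_h$ and $\vec q_h$ tend to zero weakly. By \eqref{tail}, letting $M\to\infty$ gives
\begin{align*}
\int_0^t\!\!\int_\T\vec v_h\otimes\vec v_h:\nabla\vec w\ \longrightarrow\ \int_0^t\!\!\int_\T\vec v\otimes\vec v:\nabla\vec w.
\end{align*}
Thus $\vec v$ is a weak solution of \eqref{NS}.

Let $d=2$. By Lemma \ref{lem:cell}\,iii), $\int_\T\Q(\nabla\vec v)\asymp\|\nabla\vec v\|_2^2$ for divergence-free fields. Weak solutions in $L^\infty L^2\cap L^2H^1$ are then unique, are continuous in $L^2$, and satisfy the energy equality. This is the classical two-dimensional theorem (\cite{Tem}, Chapter III, \S3), whose proof uses only that the viscous form is bounded and coercive. So the whole sequence converges.

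For well-prepared data, the energy equality and \eqref{EE} force $\E(t)=\frac12\|\vec v(t)\|_2^2$. The monotone functions $\E_h$ converge uniformly to this continuous limit. The set $\vec v([0,T])$ is compact in $L^2$, so $\int_\T\vec v_h\cdot\vec v\to\|\vec v\|_2^2$ uniformly as well. By \eqref{eh}, $\sup_{[0,T]}e_h\to0$.
\end{proof}

\section{Regularity of the limit on square grids}\label{app:square}

The following statement is obtained by standard energy estimates and is included for completeness.

\begin{proposition}
For $d=2$, $\nu>0$ and smooth divergence-free data, \eqref{cart} has a global smooth solution.
\end{proposition}

\begin{proof}
The viscous term is dissipative in every $H^s$. As for the Euler equations, there is thus a local smooth solution, and $\frac\dd{\dd t}\|\vec v\|_{H^s}\le C\|\nabla\vec v\|_\infty\|\vec v\|_{H^s}$ for $s\ge3$. In view of $\|\nabla\vec v\|_\infty\le C(1+\|\vec v\|_{H^2})\log(e+\|\vec v\|_{H^3})$ (compare \cite{BG}), it suffices to bound $\|\vec v\|_{H^2}$.

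Write $\vec v=\text{const}+(-\del_2\psi,\del_1\psi)$, $\zeta=\Delta\psi$ and $q=\del_1\del_2\psi$. Then $\del_t\zeta+\vec v\cdot\nabla\zeta=\nu\,\del_1\del_2q$. Testing with $\zeta$ bounds $\sup_t\|\zeta\|_2$ and $\int\|\nabla q\|_2^2\,\dd t$. With $X=\|\nabla\zeta\|_2^2$ and $Z=\|\Delta q\|_2^2$, testing with $-\Delta\zeta$ gives
\begin{align*}
\frac12X'+\nu Z=\int_\T q\big((\del_1\zeta)^2-(\del_2\zeta)^2\big)+\int_\T(\del_2^2\psi-\del_1^2\psi)\,\del_1\zeta\,\del_2\zeta.
\end{align*}
Splitting the Fourier series of $q$ at the wave number $e+X$ bounds the first integral by $CX\sqrt{\log(e+X)}\,\|\nabla q\|_2+CZ^{1/2}$.

In the second integral $\del_1\zeta=\del_1^3\psi+\del_2q$ and $\del_2\zeta=\del_2^3\psi+\del_1q$. Two integrations by parts show that
\begin{align*}
\int_\T\del_i^2\psi\;\del_1^3\psi\;\del_2^3\psi=\int_\T\del_i^2\psi\;\del_1q\;\del_2q\qquad(i=1,2).
\end{align*}
So every term contains a factor $\nabla q$. By Ladyzhenskaya's inequality the second integral is at most
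\begin{align*}
C\|\nabla^2\psi\|_4\,X^{1/2}\,\|\nabla q\|_4\le CX^{3/4}\|\nabla q\|_2^{1/2}Z^{1/4}\le\frac\nu2Z+CX\|\nabla q\|_2^{2/3}.
\end{align*}
Altogether $X'\le C(1+\|\nabla q\|_2^2)(e+X)\log(e+X)$, and $X$ is bounded on every finite time interval.
\end{proof}

\end{document}
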